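\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defs}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\curl}{\operatorname{curl}}
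\newcommand{\dive}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\numberwithin{equation}{section}

\title[Kolmogorov's laws for self-similar statistical solutions]{Kolmogorov's laws and arbitrary energy spectra for self-similar statistical solutions of the three-dimensional Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 1983, Foias and Temam proposed self-similar homogeneous statistical solutions of the unforced three-dimensional Navier-Stokes equations as the mathematical counterpart of freely decaying turbulence. We prove that for every large Reynolds number $\mathrm{Re}$ there is such a solution, isotropic and carried by smooth flows, which obeys the dissipation law and Kolmogorov's five-thirds, two-thirds and four-fifths laws, at all times and over an inertial range of width $\mathrm{Re}^{3/4}$. This follows from a general result: up to an arbitrarily small error, the energy balance is the only restriction that the equations place on the energy spectrum. We prove this for self-similar statistical solutions and, on bounded time intervals, for individual periodic solutions with an arbitrary time-dependent spectrum.
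\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to decide whether the laws of the conventional theory of turbulence can hold for a statistical solution of the unforced three-dimensional Navier-Stokes equations and, more generally, to find which energy spectra such solutions can have.

The conventional theory \cite{kolmogorov,batchelor,moninyaglom} considers a homogeneous and isotropic ensemble of flows with viscosity $\nu$, mean kinetic energy $e$, and mean dissipation rate $\epsilon$. It predicts that the correlation length is comparable to $L=e^{3/2}/\epsilon$, which is the dissipation law. Between $L$ and the length $\eta=(\nu^3/\epsilon)^{1/4}$, it predicts that the energy spectrum and the longitudinal structure functions satisfy
\begin{equation}\label{K41}
 E(k)\approx C_K\epsilon^{2/3}k^{-5/3},\qquad S_2(r)\approx C_2(\epsilon r)^{2/3},\qquad S_3(r)\approx-\tfrac45\epsilon r.
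\end{equation}

Statistical solutions were introduced by Foias and Prodi \cite{foias72,foiasprodi} and by Vishik and Fursikov \cite{vf} to give a meaning to such statements. Foias, Rosa and Temam \cite{frt} brought the two notions together, with decaying turbulence among the intended applications. We follow them in working with a measure on trajectories and with its projections in time. Homogeneous and isotropic statistical solutions on $\RR^3$ were constructed in \cite{vf,dfk}. Foias and Temam \cite{ft83} singled out those which are invariant under the scaling of the equations, and proposed them as the framework for the Kolmogorov spectrum; see also \cite[Chapter V]{fmrt}. Randomly oriented parallel flows give examples of such solutions, but they solve the heat equation and transfer no energy between scales. To our knowledge, no example with an inertial range was known, nor any statistical solution of the unforced equations satisfying \eqref{K41}.

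The earlier rigorous results on these laws are mainly of two kinds. Some derive an energy cascade or the four-fifths law from a hypothesis on the solution, such as the smallness of the Taylor length \cite{fmrt,bcpw,drivas}. Others construct flows with anomalous dissipation \cite{bdl,cheskidov}, or with a form of the four-fifths law \cite{hpzz}, by means of a force which depends on the viscosity and acts at small scales. There are also asymptotic models, notably the derivation of the five-thirds law from an ensemble of strained spiral vortices by Lundgren \cite{lundgren}.

We prove that, for every large Reynolds number, there is a self-similar, homogeneous and isotropic statistical solution for which the dissipation law and the three laws \eqref{K41} hold at all positive times, throughout the inertial range, with explicit error terms (Theorem \ref{thmK41}). There is no force, and the flows in the ensemble are classical solutions, bounded at each positive time.

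This is a particular case of our main theorem. The spectrum of a self-similar statistical solution is described by a nonnegative function of one variable, on which the balance of energy imposes one linear condition. We show that there is no other restriction: every continuous function satisfying this condition is a limit, locally uniformly and in the norm given by energy and dissipation, of spectra of self-similar statistical solutions with the same Reynolds number (Theorem \ref{thmselfsimilar}). Similarly, every time-dependent spectrum which satisfies the energy balance on a bounded interval is a limit of the spectra of individual smooth solutions in large periodic boxes (Theorem \ref{thmperiodic}). Thus the five-thirds law is compatible with the equations, but it cannot be deduced from them together with homogeneity, isotropy, self-similarity, and the dissipation law.

We use flows which do not depend on one coordinate, as in \cite{dipernamajda,bdl}, so that one component of the velocity is a passive scalar. The difficulty is that the planar flow which carries the scalar must be unforced. In Section \ref{seceuler} we show that smooth planar Euler flows can subject almost all fluid elements to any prescribed history of stretching and compression along fixed axes (Theorem \ref{thmstrain}). In Section \ref{secspectra} we use this to move the energy of the scalar along any path of wavenumbers, with control up to infinite time. In Section \ref{secself} we superpose infinitely many rescaled copies of these flows in an exact solution. The sources of the tools are indicated where they are used.

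Our ensembles are constructed, and we do not claim that they are typical. They are not ergodic and they are very intermittent. In particular, the results concern the two-point moments of second order and the signed moment of third order. They give no bound, uniform in the Reynolds number, on higher moments (Remark \ref{rmklimits}).

\section{Preliminaries}

\subsection{The equations and the notation}

We consider the equations
\begin{equation}\label{nse}
 \partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \dive u=0,\qquad x\in\RR^3.
\end{equation}
They are invariant under the scalings
\[ (\Tcal_\lambda u)(x,t)=\lambda u(\lambda x,\lambda^2t),\qquad\lambda>0. \]
If $u$ is a solution with viscosity one, then $\nu u(x,\nu t)$ is a solution with viscosity $\nu$. We therefore take $\nu=1$ in Sections \ref{secpairs} to \ref{secself}.

A periodic function has the same period in each variable, but the period may change from one function to another. We write $\TT^2=(\RR/2\pi\ZZ)^2$, with the normalized Lebesgue measure. If $f$ is periodic, or a uniform limit of periodic functions, we denote its space average by $\langle f\rangle$, and we set $|f|_{L^2}=\langle|f|^2\rangle^{1/2}$ and $\hat f(\xi)=\langle fe^{-i\xi\cdot x}\rangle$. The norm in $L^\infty$ is $\|\cdot\|_\infty$. The \emph{spectral measure} of $f$ at time $t$ is the measure on $[0,\infty)$ given by
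\[ \Ecal^f_t=\frac12\sum_\xi|\hat f(\xi,t)|^2\,\delta_{|\xi|}. \]
Weak convergence of finite positive measures is tested against bounded continuous functions. It is metrized by the distance $d$ dual to the norm $\max\{\|\varphi\|_\infty,\operatorname{Lip}\varphi\}$. By the Parseval identity,
\begin{equation}\label{dbound}
 d(\Ecal^f_t,\Ecal^g_t)\leq\tfrac12|f(t)-g(t)|_{L^2}\bigl(|f(t)|_{L^2}+|g(t)|_{L^2}\bigr).
\end{equation}

In the plane, $\be_1,\be_2$ is the standard basis, $b^\perp=(-b_2,b_1)$, $\nabla^\perp\phi=(\nabla\phi)^\perp$, $(a\otimes b)x=(b\cdot x)a$, and $(\nabla v)_{ij}=\partial_jv_i$. We often use that $(Mb)^\perp=M^{-T}b^\perp$ for $M\in SL_2(\RR)$.

\subsection{Self-similar statistical solutions and their spectra}

The following definition is a version of the notion in \cite{ft83}, phrased in terms of trajectories. It asks for much more regularity than is customary, which only strengthens an existence result.

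\begin{defs}\label{defvf}
A self-similar Vishik-Fursikov measure is a Borel probability measure $\rho$ on $C^\infty(\RR^3\times(0,\infty))^3$ with the following properties.
\begin{enumerate}
\item[(i)] There are constants $A_m$ such that $\rho$-almost every $u$ solves \eqref{nse}, with
\begin{equation}\label{bounds}
 \|\nabla^mu(t)\|_\infty\leq A_mt^{-(m+1)/2},\quad m\geq0,\qquad\|p(t)\|_\infty\leq A_0t^{-1}.
\end{equation}
\item[(ii)] $\rho$ is invariant under space translations and under $u\mapsto Ou(O^{-1}\cdot,\cdot)$, for every orthogonal matrix $O$.
\item[(iii)] $\rho$ is invariant under $\Tcal_\lambda$, for every $\lambda>0$.
\end{enumerate}
The family of the laws of $u(t)$, $t>0$, is called a self-similar statistical solution.
\end{defs}

By the chain rule, these laws satisfy the Liouville equation for cylindrical test functions built on compactly supported solenoidal fields. We denote integration with respect to $\rho$ by $\EE$, and set $e(t)=\frac12\EE|u(x,t)|^2$ and $\epsilon(t)=\nu\EE|\nabla u(x,t)|^2$. Averaging the local energy identity over large balls gives $e'=-\epsilon$.

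The function $y\mapsto\frac12\EE[u(x,t)\cdot u(x+y,t)]$ is the Fourier transform of a positive measure on $\RR^3$. The image of this measure under $\xi\mapsto|\xi|$ is the energy spectrum. For the measures constructed below it has a continuous density $E(k,t)$, which by (iii) is of the form
\begin{equation}\label{profile}
 E(k,t)=\nu^{3/2}t^{-1/2}F_\rho(k\sqrt{\nu t}).
\end{equation}
We call $F_\rho$ the \emph{profile} of $\rho$. With $\gamma=\int_0^\infty F_\rho$, we have
\begin{equation}\label{scales}
 e=\frac{\gamma\nu}t,\qquad\epsilon=\frac{\gamma\nu}{t^2},\qquad \mathrm{Re}=\frac{e^{1/2}L}\nu=\gamma,\qquad\frac L\eta=\gamma^{3/4}.
\end{equation}
Since also $\epsilon=2\nu\int k^2E\rd k$, a nonzero profile is admissible in the following sense.

\begin{defs}
A continuous function $F:(0,\infty)\to[0,\infty)$ is admissible if
\begin{equation}\label{admissible}
 0<\int_0^\infty F(\kappa)\rd\kappa=2\int_0^\infty\kappa^2F(\kappa)\rd\kappa<\infty.
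\end{equation}
\end{defs}

\subsection{Planar pairs}\label{secpairs}

A \emph{planar pair} $(v,\theta)$ is a smooth solution on $\RR^2\times[0,\infty)$ of
\begin{equation}\label{pair}
 \partial_tv-\Delta v+(v\cdot\nabla)v+\nabla p=0,\qquad\dive v=0,\qquad\partial_t\theta-\Delta\theta+v\cdot\nabla\theta=0,
\end{equation}
where $v$, $p$ and $\theta$ are periodic, with a common period and zero averages. For every real $B$, the field $u=(v,B\theta)$ solves \eqref{nse}. It is classical that smooth data give a global smooth solution of \eqref{pair}, with all Sobolev norms bounded in time \cite{cf}. If the period is $2\pi$, the $L^2$ norms decay like $e^{-t}$, and by interpolation all derivatives of $v$ and $\theta$ are $O(e^{-t/2})$.

We denote by $\Ccal$ the set of finite sums of curves $t\mapsto\Ecal^\theta_t$, where $(v,\theta)$ is a planar pair. This is a convex cone, invariant under forward shifts of time. We may allow complex-valued $\theta$ without changing $\Ccal$, because $\Ecal^\theta_t=\Ecal_t^{\Re\theta}+\Ecal_t^{\Im\theta}$.

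\section{Deformation histories of planar Euler flows}\label{seceuler}

For a smooth solenoidal field $v$ on $\TT^2\times[0,\infty)$, let $X_v(t,a)$ be its flow and $M_v(t,a)=\nabla_aX_v(t,a)\in SL_2(\RR)$. By an Euler flow we mean a smooth solution, with zero average, of the unforced Euler equations on $\TT^2\times[0,\infty)$.

\begin{defs}
We denote by $\Mcal$ the set of continuous paths $M:[0,\infty)\to SL_2(\RR)$ such that, for all $T,\delta>0$, there is an Euler flow $v$ with
\[ \sup_{0\leq t\leq T}|M_v(t,a)-M(t)|<\delta \]
for all $a$ outside a subset of $\TT^2$ of measure less than $\delta$.
\end{defs}

The set $\Mcal$ contains the constant path $I$ and is closed under locally uniform limits.

\subsection{Addition of a Kelvin wave}

For a path $M$, a vector $b\neq0$ and $\omega\in\RR$, define
\[ (\Kcal_{b,\omega}M)(t)=M(t)\left(I+\omega\int_0^t\frac{\rd s}{|M(s)b|^2}\;b\otimes b^\perp\right). \]
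If $M$ is differentiable, then $\tilde M=\Kcal_{b,\omega}M$ satisfies
\begin{equation}\label{kelvin}
 \tilde M'\tilde M^{-1}=M'M^{-1}+\omega\,\frac{m\otimes m^\perp}{|m|^2},\qquad m=Mb.
\end{equation}
The last term is the velocity gradient of a plane wave carried by the flow. Such waves go back to Kelvin; see \cite{craik} for linear base flows, \cite{fv,lh} for the short-wave approximation, and \cite{fh} for their iteration. Layers of widely separated frequencies are also the basis of the forced construction in \cite{cmz}.

\begin{lem}\label{lemkelvin}
If $M\in\Mcal$, then $\Kcal_{b,\omega}M\in\Mcal$.
\end{lem}

\begin{proof}
The path $\Kcal_{b,\omega}M$ depends continuously on $(M,b)$ and does not depend on $|b|$. So we may assume that $b=n^\perp$, with $n\in\ZZ^2$. Let $g$ be a smooth $2\pi$-periodic function with zero average which equals $\omega$ outside a set of small measure. It suffices to show that, for any Euler flow $v$ and any $T$, there are Euler flows $v_N$ such that
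\begin{equation}\label{kelvinclaim}
 \sup_{[0,T]}\bigl|M_{v_N}(\cdot,a)-\Kcal_{b,g(Nn\cdot a)}M_v(\cdot,a)\bigr|\to0\quad\text{in measure, as }N\to\infty.
\end{equation}

Let $D_t=\partial_t+v\cdot\nabla$ and $A=\nabla v$. Define $\phi$ by $\phi(X_v(t,a),t)=n\cdot a$, and set $m=\nabla^\perp\phi$ and $z=m/|m|^2$. Then $D_t\phi=0$, $m(X_v,t)=M_vb$, and $D_tm=Am$. Let $G$ be periodic with $G''=-g$. For a positive integer $N$, consider the periodic solenoidal field
\[ w=N^{-2}\nabla^\perp\bigl(|m|^{-2}G(N\phi)\bigr)=N^{-1}G'(N\phi)z+N^{-2}G(N\phi)\nabla^\perp|m|^{-2}. \]
Uniformly on $\TT^2\times[0,T]$, we have
\begin{equation}\label{wprop}
 w\cdot\nabla\phi=O(N^{-2}),\quad\nabla w=g(N\phi)\frac{m\otimes m^\perp}{|m|^2}+O(N^{-1}),\quad(w\cdot\nabla)w=O(N^{-2}).
\end{equation}
Since $m\cdot z=1$, we have $m\cdot(D_tz+Az)=-Am\cdot z+m\cdot Az=0$. Hence $D_tz+Az=\alpha\nabla\phi$ for a smooth periodic function $\alpha$, and
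\[ D_tw+Aw=\nabla\bigl(N^{-2}\alpha G(N\phi)\bigr)+O(N^{-2}). \]
Thus $\tilde v=v+w$ solves the Euler equations up to an error $O(N^{-2})$. Moreover, $\curl w=-g(N\phi)+N^{-1}r_N(x,t,N\phi)$, where $r_N$ and its derivatives are bounded uniformly in $N$. Using $D_t\phi=0$ and \eqref{wprop}, we find
\[ (\partial_t+\tilde v\cdot\nabla)\curl\tilde v=O(N^{-1}),\qquad\nabla\curl\tilde v=O(N). \]

Let $v_N$ be the Euler flow with $v_N(0)=\tilde v(0)$, and let $f=v_N-\tilde v$. Since $\nabla\tilde v$ is bounded uniformly in $N$, the energy estimate gives $|f|_{L^2}=O(N^{-2})$ on $[0,T]$. Then the equation
\[ (\partial_t+v_N\cdot\nabla)\curl f=-f\cdot\nabla\curl\tilde v+O(N^{-1}) \]
gives $|\nabla f|_{L^2}=|\curl f|_{L^2}=O(N^{-1})$.

The flow $X_{v_N}$ preserves the measure. Hence, by the Gronwall inequality, $X_{v_N}-X_v=O(N^{-1})$ in $L^2(\mathrm da)$. The time derivative of $N\phi(X_{v_N},t)$ is $N\nabla\phi\cdot(w+f)$, evaluated at $X_{v_N}$, so that also $N\phi(X_{v_N},t)-Nn\cdot a=O(N^{-1})$ in $L^2(\mathrm da)$. Together with \eqref{wprop}, these estimates show that
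\[ \nabla v_N(X_{v_N},t)=A(X_v,t)+g(Nn\cdot a)\frac{M_vb\otimes(M_vb)^\perp}{|M_vb|^2}+O(N^{-1})\quad\text{in }L^2(\mathrm da), \]
uniformly on $[0,T]$. The left hand side is $M_{v_N}'M_{v_N}^{-1}$. Comparing with \eqref{kelvin} and applying the Gronwall inequality for each $a$, we obtain \eqref{kelvinclaim}.
\end{proof}

\subsection{Realization of an arbitrary strain}

The next proof starts from a fast shear. A wave in this shear acts only during the short time in which its crests are almost orthogonal to the flow, which is the mechanism of Orr \cite{orr}, and this time can be chosen freely. A last wave removes the shear. For a related result on the deformation at one particle and one time in three dimensions, see \cite{huang}.

\begin{thm}\label{thmstrain}
If $\ell:[0,\infty)\to(0,\infty)$ is continuous and $\ell(0)=1$, then $\diag(\ell,1/\ell)\in\Mcal$.
\end{thm}

\begin{proof}
Since $\Mcal$ is closed, we may assume that $\ell$ is piecewise affine, with finitely many corners $0<t_1<\dots<t_J$, and that $\ell=1$ on $[0,t_1]$. Let $\alpha_j$ be the jump of $\ell'/\ell$ at $t_j$. For $0\leq j\leq J$, let $P_j(t)\in SL_2(\RR)$ be the matrix which takes $(y(0),y'(0))$ to $(y(t),y'(t))$ for the equation
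\begin{equation}\label{hill}
 y''=\sum_{i\leq j}\alpha_iy(t_i)\delta_{t_i}.
\end{equation}
The upper left entry of $P_J$ is $\ell$. For $j\geq1$, set $\beta_j=P_{j-1}(t_j)^{-1}\be_2$. For $R\geq1$, let $D=\diag(R,1)$ and
\[ M_0=\Kcal_{\be_1,R}I,\qquad M_j=\Kcal_{D\beta_j,-\alpha_j/\pi}M_{j-1},\qquad P_j^R=D^{-1}M_jD. \]
Fix $T>t_J$. We claim that, as $R\to\infty$,
\begin{enumerate}
\item[(a)] $P_j^R$ is bounded in $W^{1,1}(0,T)$;
\item[(b)] $P_j^R\to P_j$ in $C^1$ on compact subsets of $[0,T]\setminus\{t_1,\dots,t_j\}$;
\item[(c)] the first row of $P_j^R$ converges to that of $P_j$ uniformly on $[0,T]$.
\end{enumerate}
For $j=0$ we have $P_0^R=I+t\,\be_1\otimes\be_2=P_0$. Assume the claim for $j-1$, and write $(y_R,z_R)=P_{j-1}^R\beta_j$. Since $D^{-1}(D\beta\otimes(D\beta)^\perp)D=R\,\beta\otimes\beta^\perp$, we have
\[ P_j^R=P_{j-1}^R\bigl(I+c_R\,\beta_j\otimes\beta_j^\perp\bigr),\qquad c_R(t)=-\frac{\alpha_j}\pi\int_0^t\frac{R\rd s}{R^2y_R^2+z_R^2}. \]
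By (c), $y_R$ converges uniformly to the solution $y$ of \eqref{hill}, with index $j-1$, such that $y(t_j)=0$ and $y'(t_j)=1$. The only zero of $y$ is $t_j$. Indeed, $y=t-t_j$ for $t\geq t_j$, while on $[0,t_j)$ the Wronskian $\ell y'-\ell'y$ equals $\ell(t_j)$, so that $y/\ell$ is strictly increasing there. Thus $c_R'=O(1/R)$ away from $t_j$. On a neighborhood of $t_j$, (b) shows that $y_R'\to1$ and $z_R\to1$ uniformly. The substitution $\sigma=Ry_R(s)$ then shows that the integral over this neighborhood tends to $\pi$.

Therefore $c_R$ is monotone and bounded, and it converges to $-\alpha_j\mathbf 1_{t>t_j}$ in $C^1$ away from $t_j$. This gives (a). It gives (b), because
\[ P_{j-1}(t_j)\bigl(I-\alpha_j\beta_j\otimes\beta_j^\perp\bigr)=(I+\alpha_j\be_2\otimes\be_1)P_{j-1}(t_j) \]
is the jump prescribed by \eqref{hill}. It also gives (c), because $y(t_j)=0$ implies that $c_Ry_R$ converges uniformly. The claim is proved.

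By \eqref{kelvin}, each operation $\Kcal_{b,\omega}$ adds $\omega$ to $A_{12}-A_{21}$, where $A=M'M^{-1}$. We can thus choose $\omega$ so that $M'M^{-1}$ is symmetric for $M=\Kcal_{\be_1,\omega}M_J$. By Lemma \ref{lemkelvin}, $M\in\Mcal$. The first column of $M$ is that of $M_J$, namely $((P_J^R)_{11},R^{-1}(P_J^R)_{21})$. Write
\[ M=\begin{pmatrix}\cos\varphi&-\sin\varphi\\ \sin\varphi&\cos\varphi\end{pmatrix}\begin{pmatrix}r&r\sigma\\0&1/r\end{pmatrix},\qquad r>0,\quad\varphi(0)=\sigma(0)=0. \]
By (a) and (c), $r\to\ell$ uniformly and $\varphi\to0$ in $W^{1,1}(0,T)$. The symmetry of $M'M^{-1}$ reads $r^2\sigma'=2\varphi'$, so that $\sigma\to0$ uniformly. Hence $M\to\diag(\ell,1/\ell)$ locally uniformly, which completes the proof.
\end{proof}

\section{Periodic solutions with a prescribed spectrum}\label{secspectra}

\subsection{Motion along a path of wavenumbers}

Theorem \ref{thmstrain} gives no information after a finite time, and a small remainder at very low wavenumbers could survive for very long. We exclude it with the following lemma, which rests on the volume contraction argument familiar from the theory of attractors \cite{cf}.

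\begin{lem}\label{lemtail}
There is an absolute constant $c_0>0$ with the following property. Let $v$ be smooth and solenoidal on $\TT^2\times[0,\infty)$, and let $h,T>0$. In the space of complex functions in $L^2(\TT^2)$ with zero average, there is a subspace of codimension at most $2h^{-2}T^{-1/2}$ such that the solutions of
\begin{equation}\label{scalarh}
 \partial_t\theta+v\cdot\nabla\theta=h^2\Delta\theta
\end{equation}
with data in this subspace satisfy $|\theta(t)|_{L^2}\leq e^{-c_0\sqrt t}|\theta(0)|_{L^2}$ for all $t\geq T$.
\end{lem}

\begin{proof}
The logarithmic derivative of the volume spanned by $j$ independent solutions is the real part of the trace of $h^2\Delta-v\cdot\nabla$ on their span. The transport term is skew, and the sum of the first $j$ positive eigenvalues of $-\Delta$ is at least $2c_0j^2$. Hence the singular values of the solution operator at time $t$ satisfy
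\[ \sigma_j(t)^j\leq\sigma_1(t)\cdots\sigma_j(t)\leq e^{-2c_0h^2tj^2}. \]
For $t_n=4^nT$, $n\geq0$, require the datum to be orthogonal to the first $\lfloor h^{-2}t_n^{-1/2}\rfloor$ right singular vectors at time $t_n$. These are at most $2h^{-2}T^{-1/2}$ conditions, and they give $|\theta(t_n)|_{L^2}\leq e^{-2c_0\sqrt{t_n}}|\theta(0)|_{L^2}$. The result follows because $|\theta(t)|_{L^2}$ is nonincreasing.
\end{proof}

\begin{prop}\label{proppath}
Let $K:[0,\infty)\to(0,\infty)$ be continuous, bounded, and bounded away from zero. For every $\delta>0$ there is a planar pair, with $\theta$ complex and $|\theta(0)|_{L^2}=1$, such that
\begin{equation}\label{followpath}
 \int_0^\infty(1+t)\,|\nabla\theta-iK(t)\theta\,\be_2|_{L^2}^2\rd t<7\delta.
\end{equation}
\end{prop}

\begin{proof}
For a path $M$ in $SL_2(\RR)$ and $\zeta\in\RR^2$, set $\zeta_t=M(t)^{-T}\zeta$ and
\[ I_T(M,\zeta)=\int_0^T(1+t)\,|\zeta_t-K(t)\be_2|^2\exp\Bigl(-2\int_0^t|\zeta_s|^2\rd s\Bigr)\rd t. \]
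For finite $T$ this is bounded independently of $M$ and $\zeta$, since the integral of $2|\zeta_t|^2$ against the exponential factor is at most one.

We make four successive choices. Let $M=\diag(\ell,1/\ell)$, with $\ell=K/K(0)$, so that $I_\infty(M,K(0)\be_2)=0$. Since $M$ is bounded, dominated convergence gives a closed disc $\Dcal\not\ni0$, centered at $K(0)\be_2$, on which $I_\infty(M,\zeta)<\delta$.

Next, take $T$ so large that $2T^{-1/2}\leq|\Dcal|/4$ and
\begin{equation}\label{choiceT}
 (1+T)e^{-2c_0\sqrt T}+\int_T^\infty\bigl(1+2(1+t)K^2\bigr)e^{-2c_0\sqrt t}\rd t<\delta.
\end{equation}
Then, by Theorem \ref{thmstrain}, take an Euler flow $v$ with
\[ \sup_{\zeta\in\Dcal}\int_{\TT^2}I_T(M_v(\cdot,a),\zeta)\rd a<2\delta. \]

Finally, let $h$ be small, and let $v^h$ solve the planar Navier-Stokes equations with viscosity $h^2$ and datum $v(0)$. As $h\to0$, $v^h\to v$ in $C([0,T];C^m(\TT^2))$ for every $m$; see e.g.\ \cite{masmoudi}. For the solution $\theta$ of \eqref{scalarh} with drift $v^h$, consider the nonnegative Hermitian form
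\[ \Qcal(\theta(0))=\int_0^T(1+t)\,|h\nabla\theta-iK\theta\,\be_2|_{L^2}^2\rd t. \]
Let $\xi\in\ZZ^2$, with $\zeta=h\xi\in\Dcal$, and let $\theta(0)=e^{i\xi\cdot x}$. Set $\zeta_t=M_{v^h}(t,a)^{-T}\zeta$ and define $\tilde\theta$ by
\[ \tilde\theta(X_{v^h}(t,a),t)=\exp\Bigl(ih^{-1}\zeta\cdot a-\int_0^t|\zeta_s|^2\rd s\Bigr). \]
Then $h\nabla\tilde\theta=i\zeta_t\tilde\theta+O(h)$ and $h^2\Delta\tilde\theta=-|\zeta_t|^2\tilde\theta+O(h)$, uniformly in $\xi$ and on $\TT^2\times[0,T]$. So $\tilde\theta$ solves \eqref{scalarh} up to $O(h)$. By the energy estimate, $\theta-\tilde\theta$ and $h\nabla(\theta-\tilde\theta)$ are $O(h)$ in $L^2(\TT^2\times(0,T))$. Therefore, for small $h$,
\[ \Qcal(e^{i\xi\cdot x})=\int_{\TT^2}I_T(M_{v^h}(\cdot,a),h\xi)\rd a+O(h)<3\delta. \]

For small $h$, these exponentials span a space of dimension $n_h\geq|\Dcal|h^{-2}/2$, on which the trace of $\Qcal$ is less than $3\delta n_h$. Its intersection with the subspace of Lemma \ref{lemtail} has dimension at least $n_h/2$. It thus contains a unit vector $\theta(0)$ with $\Qcal(\theta(0))<6\delta$. For this datum, the identity $(|\theta|_{L^2}^2)'=-2|h\nabla\theta|_{L^2}^2$ and an integration by parts bound the corresponding integral over $(T,\infty)$ by the left hand side of \eqref{choiceT}. The required planar pair is $(h^{-1}v^h(hx,t),\theta(hx,t))$.
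\end{proof}

\subsection{Approximation of spectral histories}

\begin{defs}
A spectral history on $[0,T]$ is a weakly continuous curve $t\mapsto\Ecal_t$ of finite positive measures on $[0,\infty)$, with masses $e(t)>0$, such that
\begin{equation}\label{balance}
 e(t)+2\nu\int_0^t\!\int k^2\rd\Ecal_s(k)\rd s=e(0),\qquad0\leq t\leq T.
\end{equation}
\end{defs}

The spectral measures of any nonzero smooth periodic solution form a spectral history.

\begin{prop}\label{prophistory}
Let $\Ecal$ be a spectral history on $[0,T]$, extended by zero for $t>T$. There are $\Ecal^n\in\Ccal$ such that
\begin{equation}\label{weakconv}
 (1+t)\rd\Ecal^n_t(k)\rd t\to(1+t)\rd\Ecal_t(k)\rd t\quad\text{weakly on }[0,\infty)^2.
\end{equation}
\end{prop}

\begin{proof}
Let $K$ be as in Proposition \ref{proppath}, and set $e_K(t)=\exp(-2\int_0^tK^2)$. We first show that the curve $e_K(t)\delta_{K(t)}$ is in the closure of $\Ccal$ for the convergence \eqref{weakconv}. Take $\theta$ satisfying \eqref{followpath}, with $\delta<1$, and let $y=|\theta|_{L^2}$ and $r=|\nabla\theta-iK\theta\be_2|_{L^2}$. From $(y^2)'=-2|\nabla\theta|_{L^2}^2$ and $\bigl||\nabla\theta|_{L^2}-Ky\bigr|\leq r$, we obtain
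\[ (y^2)'+K^2y^2\leq2r^2,\qquad|(y^2)'+2K^2y^2|\leq4Kyr+2r^2. \]
As $K$ is bounded above and below, the first inequality gives $\int_0^\infty(1+t)y^2\rd t\leq C$. The second one then gives $\int_0^\infty(1+t)|y^2-e_K|\rd t\leq C\delta^{1/2}$, where $C$ depends only on $K$. By the Parseval identity, $2\int(k-K)^2\rd\Ecal^\theta_t\leq r^2$. Hence
\[ \int_0^\infty(1+t)\,d(2\Ecal^\theta_t,e_K\delta_K)\rd t\leq\int_0^\infty(1+t)\bigl(|y^2-e_K|+yr\bigr)\rd t\leq C\delta^{1/2}, \]
as desired.

Now, to a nonnegative $q\in L^2((0,T)\times(0,1))$ associate the curve
\[ \Ecal_t[q]=\exp\Bigl(-2\int_0^t\!\int_0^1q^2\Bigr)\int_0^1\delta_{q(t,s)}\rd s,\qquad0\leq t\leq T, \]
extended by zero. It depends continuously on $q\in L^2$, in the sense of \eqref{weakconv}. If $q(t,\cdot)$ is the quantile function of $\Ecal_t/e(t)$, then \eqref{balance} says that $q\in L^2$ and $\Ecal=e(0)\Ecal[q]$. It thus suffices to approximate $\Ecal[q]$ when $q$ is positive and continuous on $[0,T]\times(\RR/\ZZ)$.

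For such $q$, set $K_n(t)=q(t,nt)$ on $[0,T]$. After time $T$, let $K_n$ increase quickly to a large constant, so that $\int_T^\infty(1+t)e_{K_n}\rd t\to0$. By periodic averaging, $\int_0^tK_n^2\to\int_0^t\int_0^1q^2$ uniformly on $[0,T]$, and $e_{K_n}\delta_{K_n}\to\Ecal[q]$ in the sense of \eqref{weakconv}.
\end{proof}

\subsection{Realization by individual solutions}

\begin{thm}\label{thmperiodic}
Let $\Ecal$ be a spectral history on $[0,T]$ and let $\delta>0$. There is a global smooth periodic solution $u$ of \eqref{nse}, with zero average, such that
\[ \sup_{0\leq t\leq T}d(\Ecal^u_t,\Ecal_t)<\delta. \]
\end{thm}

\begin{proof}
Extend $\Ecal$ to a spectral history on $[0,T+1]$ by $\Ecal_t=e^{-2k^2(t-T)}\Ecal_T$, and take $\Ecal^n$ from Proposition \ref{prophistory}. Let $\chi\in C_c^\infty(0,1)$ be nonnegative with integral one. By \eqref{weakconv}, $\int\chi(\tau)\Ecal^n_{t+\tau}\rd\tau$ converges to $\int\chi(\tau)\Ecal_{t+\tau}\rd\tau$ in the distance $d$, uniformly on $[0,T]$. The latter curve is uniformly close to $\Ecal$ if $\chi$ is supported near zero. The former is a uniform limit of Riemann sums, which belong to $\Ccal$. So it suffices to treat a curve $\sum_{j=1}^J\Ecal^{\theta_j}_t$, where $(v_j,\theta_j)$ are real planar pairs. Write $v_j=\nabla^\perp\psi_j$ and $\theta_j=\dive g_j$, with $\psi_j$ and $g_j$ smooth and periodic.

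In the planar torus of side $R^2$, with $R$ large, place $J$ squares of side $R$ with disjoint unit neighborhoods. Let $\chi_j$ equal one on the $j$-th square and vanish outside its unit neighborhood, with derivatives bounded independently of $R$. The fields
\[ \tilde v=\sum_j\nabla^\perp(\chi_j\psi_j),\qquad\tilde\theta=\sum_j\dive(\chi_jg_j) \]
have gradients bounded independently of $R$. With the pressure $\sum_j\chi_jp_j$, they solve \eqref{pair} up to bounded errors supported on a set of area $O(R)$. Let $(v,\theta)$ be the planar pair with the same initial data. The energy estimates, first for $v-\tilde v$ and then for $\theta-\tilde\theta$, give
\[ \int\bigl(|v-\tilde v|^2+|\theta-\tilde\theta|^2\bigr)\rd x=O(R)\quad\text{on }[0,T], \]
the integral being over the torus, whose area is $R^4$.

Let $u=(v,R\theta)$. Then $|v|_{L^2}^2=O(R^{-2})$ and $|R\theta-R\tilde\theta|_{L^2}^2=O(R^{-1})$. For each $y\in\RR^2$,
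\[ R^2\langle\tilde\theta(\cdot+y,t)\,\tilde\theta(\cdot,t)\rangle\to\sum_j\langle\theta_j(\cdot+y,t)\,\theta_j(\cdot,t)\rangle,\quad\text{as }R\to\infty, \]
uniformly on $[0,T]$. The result follows from the L\'evy continuity theorem and \eqref{dbound}.
\end{proof}

\begin{rmk}
The period of $u$ depends on $\Ecal$ and $\delta$. By the continuous dependence of strong solutions on their data, the estimate holds on $[0,T]$ for an open set of three-dimensional data in $H^1$. The Dirac measure at any of these solutions is a Vishik-Fursikov measure in the periodic setting of \cite{frt}.
\end{rmk}

\begin{rmk}
Theorem \ref{thmperiodic} bears on the closure problem. Knowledge of the spectrum on $[0,T_0]$ to any finite accuracy imposes no restriction on its continuation other than \eqref{balance}. On the other hand, every weakly continuous nonnegative solution of a spectral closure model, as long as it satisfies \eqref{balance} with $e>0$, is approximated by the spectra of exact solutions of \eqref{nse}.
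\end{rmk}

\section{Self-similar statistical solutions with a prescribed spectrum}\label{secself}

We say that nonnegative continuous functions $F_n$ on $(0,\infty)$ \emph{converge as profiles} to an integrable $F$ if they converge locally uniformly and $\int F_n\to\int F$. By the Scheff\'e lemma, this is the same as convergence both locally uniformly and in $L^1$. In particular, this convergence is metrizable.

\subsection{Time-integrated spectra}

For $\xi\neq0$ and $\kappa>0$, set
\[ a_f(\xi,\kappa)=|\xi|^{-1}\hat f(\xi,\kappa^2/|\xi|^2), \]
and, when $f$ is periodic with zero average,
\[ \Phi_f(\kappa)=\kappa\sum_\xi|a_f(\xi,\kappa)|^2. \]
This is the density of the image of $\mathrm d\Ecal^f_t(k)\rd t$ under $(k,t)\mapsto k\sqrt t$. Thus $\int\Phi_f=\frac12\int_0^\infty|f|_{L^2}^2\rd t$ and $\Phi_{\Tcal_\lambda f}=\Phi_f$. By addition we define a continuous function $\Phi[\Ecal]$ for each $\Ecal\in\Ccal$.

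\begin{prop}\label{propprofile}
Every admissible $F$ is a limit, as profiles, of functions $\Phi[\Ecal]$ with $\Ecal\in\Ccal$.
\end{prop}

\begin{proof}
Let $\chi\in C_c^\infty(0,1)$ be nonnegative with integral one, and set
\[ H(\kappa,k,t)=2\kappa k^{-2}\chi(t-\kappa^2/k^2),\qquad\Psi[\Ecal](\kappa)=\int_0^\infty\!\!\int H(\kappa,k,t)\rd\Ecal_t(k)\rd t. \]
For $\Ecal\in\Ccal$ we have $\Psi[\Ecal]=\int\chi(\tau)\Phi[\Ecal_{\tau+\cdot}]\rd\tau$. Using Riemann sums, we see that $\Psi[\Ecal]$ is in the closure of $\Phi[\Ccal]$.

The kernel $H$, extended by zero at $k=0$, is continuous on $(0,\infty)\times[0,\infty)^2$. It satisfies
\begin{equation}\label{Hbounds}
 0\leq H\leq\frac{2t\|\chi\|_\infty}\kappa,\qquad\int_0^\infty H\rd\kappa=\int_0^t\chi\quad\text{for }k>0.
\end{equation}
Hence \eqref{weakconv} implies that $\Psi[\Ecal^n]\to\Psi[\Ecal]$ as profiles, provided that $\Ecal_t(\{0\})=0$.

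By \eqref{admissible}, the measures $\mathrm d\Ecal_t=(1+t)^{-1/2}F(k\sqrt{1+t})\rd k$ form a spectral history on any interval $[0,T]$, with masses $(1+t)^{-1}\int F$. Let $\Psi_T$ be the corresponding function $\Psi[\Ecal]$. By Proposition \ref{prophistory}, it is in the closure of $\Phi[\Ccal]$. For $t\geq2$, the substitution $\tau=t-\kappa^2/k^2$ gives
\[ \int H\rd\Ecal_t=\int\frac{\chi(\tau)}{\sqrt{(t-\tau)(1+t)}}\,F\Bigl(\kappa\sqrt{\frac{1+t}{t-\tau}}\Bigr)\rd\tau=\frac{F(\kappa)+o(1)}t, \]
as $t\to\infty$, locally uniformly in $\kappa$. Together with \eqref{Hbounds}, this shows that $\Psi_T/\log T\to F$ as profiles.
\end{proof}

\subsection{Superposition of infinitely many scales}

We now embed a planar pair in a solution which is invariant under one large scaling. The data are large and critical. The idea that a lacunary separation of scales keeps the linearized equation under control in this situation is due to Coiculescu and Palasek \cite{cp}; see also \cite{hqsz} for a cascade on geometrically separated scales.

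Let $\PP$ be the Leray-Helmholtz projector. We use the classical estimate
\begin{equation}\label{heat}
 \|e^{t\Delta}\PP\dive G\|_\infty\leq Ct^{-1/2}e^{-t/2}\|G\|_\infty,
\end{equation}
valid for $2\pi$-periodic tensor fields $G$.

\begin{prop}\label{propdss}
Let $U=(v,\theta)$ be a real planar pair with period $2\pi$, regarded as a solution of \eqref{nse}. For every large integer $\lambda$ there is a $2\pi$-periodic tensor field $G$, independent of $x_3$, with
\begin{equation}\label{Gbound}
 \|G(t)\|_\infty\leq C\lambda^{-1/2}t^{-3/4}e^{-t/2},
\end{equation}
where $C$ depends only on $U$, such that the following holds. If
\[ w(t)=-\int_0^te^{(t-s)\Delta}\PP\dive G(s)\rd s,\qquad W=U+w, \]
then $u=\sum_{n\in\ZZ}\Tcal_{\lambda^n}W$ is a smooth solution of \eqref{nse} for $t>0$ which satisfies \eqref{bounds}, with a pressure independent of $x_3$.
\end{prop}

\begin{proof}
Let $\Xcal$ be the space of continuous solenoidal fields on $\RR^3\times(0,\infty)$ which are $2\pi$-periodic, independent of $x_3$, of zero average, and for which
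\[ \|w\|_\Xcal=\sup_{t>0}t^{1/4}e^{t/2}\|w(t)\|_\infty<\infty. \]
Note that $U\in\Xcal$. For $w\in\Xcal$, let $w^+=\sum_{n\geq1}\Tcal_{\lambda^n}w$. Since
\[ t^{1/2}\|\Tcal_{\lambda^n}w(t)\|_\infty\leq(\lambda^{2n}t)^{1/4}e^{-\lambda^{2n}t/2}\|w\|_\Xcal, \]
and $e^{-x/2}\leq x^{-1/2}$, we have, uniformly in $\lambda\geq2$,
\begin{equation}\label{plus}
 \sum_{n\in\ZZ}\|\Tcal_{\lambda^n}w(t)\|_\infty\leq Ct^{-1/2}\|w\|_\Xcal,\qquad\|w^+(t)\|_\infty\leq C\lambda^{-1/2}t^{-3/4}\|w\|_\Xcal.
\end{equation}
Let $\Bcal(f,g)=-\frac12\int_0^te^{(t-s)\Delta}\PP\dive(f\otimes g+g\otimes f)\rd s$. By \eqref{heat},
\begin{equation}\label{bilinear}
 \|\Bcal(f,g)\|_\Xcal\leq C\sup_{s>0}s^{3/4}e^{s/2}\|f(s)\|_\infty\|g(s)\|_\infty.
\end{equation}

We assign each interaction to the coarser of the two scales involved. That is, we solve
\begin{equation}\label{Weq}
 W=e^{t\Delta}U(0)+\Bcal(W,W)+2\Bcal(W,W^+).
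\end{equation}
With $\Lcal w=2\Bcal(w,U+U^+)$, the equation for $w=W-U$ is
\begin{equation}\label{weq}
 w-\Lcal w=2\Bcal(U,U^++w^+)+\Bcal(w,w+2w^+).
\end{equation}

The operator $\Lcal$ is not small, but we claim that $I-\Lcal$ has an inverse which is bounded uniformly for large $\lambda$. Set $q(\tau)=e^{\tau/2}\|(U+U^+)(e^\tau)\|_\infty$. Then
\[ q(\tau)\leq C\sum_{n\geq0}q_0(\tau+2n\log\lambda),\qquad q_0(\tau)=\exp(\tau/2-e^\tau/2). \]
Hence $q\leq C$, and the integral of $q$ over any interval of length $2\log\lambda$ is at most $C$. Write $z_w(\tau)=t^{1/4}e^{t/2}\|w(t)\|_\infty$, where $t=e^\tau$. By \eqref{heat},
\[ z_{\Lcal w}(\tau)\leq C\int_{-\infty}^\tau\frac{e^{-(\tau-\sigma)/4}}{(1-e^{-(\tau-\sigma)})^{1/2}}\,q(\sigma)z_w(\sigma)\rd\sigma. \]
The H\"older inequality, with exponents $3/2$ and $3$, gives
\begin{equation}\label{cube}
 z_{\Lcal w}(\tau)^3\leq\frac18\int_{-\infty}^\tau e^{-(\tau-\sigma)/2}Q(\sigma)z_w(\sigma)^3\rd\sigma,\qquad Q=Cq^3.
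\end{equation}
For large $\lambda$ we have $\int_\sigma^\tau Q\leq C+(\tau-\sigma)/4$. Therefore the weight
\[ \psi(\tau)=\frac12\int_{-\infty}^\tau\exp\Bigl(\int_\sigma^\tau Q-\frac{\tau-\sigma}2\Bigr)\rd\sigma \]
satisfies $1\leq\psi\leq C$. It solves $\psi'+\psi/2=Q\psi+1/2$, so that
\[ \int_{-\infty}^\tau e^{-(\tau-\sigma)/2}Q\psi\rd\sigma=\psi(\tau)-1. \]
By \eqref{cube}, $\Lcal$ has norm at most $1/2$ for the equivalent norm $\sup_\tau z_w\psi^{-1/3}$. This proves the claim.

By \eqref{plus} and \eqref{bilinear}, for $f,g\in\Xcal$,
\[ \|\Bcal(U,g^+)\|_\Xcal\leq C\lambda^{-1/2}\|g\|_\Xcal,\qquad\|\Bcal(f,g+2g^+)\|_\Xcal\leq C\|f\|_\Xcal\|g\|_\Xcal. \]
The contraction principle now gives a solution of \eqref{weq} with $\|w\|_\Xcal\leq C\lambda^{-1/2}$. Let
\[ \Gamma=W\otimes W+W\otimes W^++W^+\otimes W,\qquad G=\Gamma-U\otimes U. \]
Then $w$ has the stated form, and \eqref{Gbound} follows from \eqref{plus}.

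Set $u_n=\sum_{j\geq n}\Tcal_{\lambda^j}W$. Since $\Gamma=u_0\otimes u_0-u_1\otimes u_1$, the sum of the rescaled equations \eqref{Weq} telescopes. It shows that $u_n$ is a periodic mild solution of \eqref{nse} on every interval $[t_0,\infty)$, $t_0>0$. By \eqref{plus}, $\|u_n(t)\|_\infty\leq Ct^{-1/2}$. Bounded mild solutions are smooth, with interior bounds on their derivatives which depend only on the supremum norm \cite[Section 4]{knss}. By scaling, the $u_n$ satisfy the velocity bounds in \eqref{bounds} uniformly in $n$, and they converge to $u$ with all derivatives as $n\to-\infty$.

Finally, $\|\Gamma\|_\infty\leq Ct^{-3/4}e^{-t/2}$ and $\|\nabla\Gamma\|_\infty\leq Ct^{-3/2}$. The periodic function $P=(-\Delta)^{-1}\dive\dive\Gamma$ is bounded by a multiple of the $C^{1/6}$ seminorm of $\Gamma$, hence by $Ct^{-7/8}e^{-t/3}$. Thus $p=\sum_n\lambda^{2n}P(\lambda^nx,\lambda^{2n}t)$ is a pressure for $u$, and $\|p(t)\|_\infty\leq C/t$.
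\end{proof}

\begin{prop}\label{propmeasure}
In the setting of Proposition \ref{propdss}, for every $B\in\RR$ there is a self-similar Vishik-Fursikov measure with profile
\[ \frac{\Phi_v^\lambda+B^2\Phi_\theta^\lambda}{2\log\lambda}. \]
The functions $\Phi_v^\lambda$ and $\Phi_\theta^\lambda$ are continuous, do not depend on $B$, and converge as profiles to $\Phi_v$ and $\Phi_\theta$ as $\lambda\to\infty$.
\end{prop}

\begin{proof}
Multiplying the third component of $u$ by $B$ gives another solution $u^B$, with $\Tcal_\lambda u^B=u^B$. Consider the compact group of sequences $(y_n)_{n\in\ZZ}$, where $y_n\in\RR^2/(2\pi\lambda^{-n}\ZZ^2)$ and $y_{n+1}$ is the class of $y_n$. Choose a sequence according to the Haar measure, and translate the $n$-th terms in the series for $u^B$ and $p$ by $y_n$. The result is a limit of translates of $u^B$, so it is a solution with the same bounds. Its law is invariant under translations and under $\Tcal_\lambda$, and its correlations are the space averages of the corresponding products for $u^B$.

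Now apply $\Tcal_s$, where $s\in[1,\lambda)$ has the law $\mathrm ds/(s\log\lambda)$, and then a uniformly distributed orthogonal transformation, all the choices being independent. The resulting law satisfies Definition \ref{defvf}. The orthogonal transformation does not affect the energy spectrum.

We compute the contribution of each component of $u$ to the profile. We omit the index of the component from the notation. The frequencies of $u$ lie in $\Xi=\bigcup_n\lambda^n\ZZ^2\setminus\{0\}$, and
\[ a_u(\xi,\kappa)=\sum_{n\in\ZZ}a_W(\lambda^n\xi,\kappa), \]
where $a_W$ vanishes outside $\ZZ^2$. At time one, $\Tcal_su$ has the coefficient $s\hat u(\xi,s^2)=\kappa a_u(\xi,\kappa)$ at the frequency $s\xi$, where $\kappa=s|\xi|$. Hence the contribution to the profile is $\Phi^\lambda/(2\log\lambda)$, with
\begin{equation}\label{Philambda}
 \Phi^\lambda(\kappa)=\kappa\sum_{\substack{\xi\in\Xi\\ \kappa/\lambda<|\xi|\leq\kappa}}|a_u(\xi,\kappa)|^2=\kappa\sum_{\xi\in\ZZ^2\setminus\lambda\ZZ^2}\Bigl|\sum_{n\geq0}a_W(\lambda^n\xi,\kappa)\Bigr|^2.
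\end{equation}
The two sums agree because each contains exactly one point of every orbit of $\xi\mapsto\lambda\xi$ in $\Xi$.

For a sequence $a$ on $\ZZ^2\setminus\{0\}$, let $[a]^2=\sum_\xi|\xi|^{1/2}|a(\xi)|^2$. Since the derivatives of $U$ are bounded, $[a_U]\leq C$. The formula for $w$ gives
\[ |a_w(\xi,\kappa)|\leq C\int_0^{\kappa^2/|\xi|^2}|\hat G(\xi,s)|\rd s. \]
By the Minkowski inequality and \eqref{Gbound}, the $\ell^2$ norm of $a_w$ on a shell $N\leq|\xi|<2N$ is at most $C\lambda^{-1/2}(\kappa/N)^{1/2}$. Summing over dyadic $N$, we get $[a_w]^2\leq C\kappa/\lambda$.

The $\ell^2$ norm of any sequence $a$ on $\lambda^n\ZZ^2$ is at most $\lambda^{-n/4}[a]$. It follows from \eqref{Philambda} that
\[ \bigl|(\Phi^\lambda/\kappa)^{1/2}-(\Phi_U/\kappa)^{1/2}\bigr|\leq[a_w]+C\lambda^{-1/4}[a_W]\to0, \]
locally uniformly in $\kappa$. The same bounds show that the series in \eqref{Philambda} converge locally uniformly, so that $\Phi^\lambda$ is continuous.

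It remains to consider the integrals. Since $\Tcal_\lambda u=u$,
\[ \int_0^\infty\Phi^\lambda\rd\kappa=\frac12\int_1^{\lambda^2}|u|_{L^2}^2\rd t=\frac12\int_{1/\lambda}^\lambda|u|_{L^2}^2\rd t. \]
The norm of $u-U$ in $L^2(1/\lambda,\lambda;L^\infty)$ is at most
\[ \|w\|_{L^2(0,\infty;L^\infty)}+\sum_{n\neq0}\|W\|_{L^2(\lambda^{2n-1},\lambda^{2n+1};L^\infty)}=O(\lambda^{-1/4}). \]
Therefore $\int\Phi^\lambda\to\frac12\int_0^\infty|U|_{L^2}^2\rd t=\int\Phi_U$.
\end{proof}

\subsection{Characterization of the self-similar spectra}

We can now prove the main result.

\begin{thm}\label{thmselfsimilar}
Let $F$ be admissible and let $0<\delta<1$. There is a self-similar Vishik-Fursikov measure $\rho$, with a continuous profile and with Reynolds number exactly $\int_0^\infty F$, such that
\[ \sup_{\delta\leq\kappa\leq1/\delta}|F_\rho(\kappa)-F(\kappa)|+\int_0^\infty(1+\kappa^2)|F_\rho(\kappa)-F(\kappa)|\rd\kappa<\delta. \]
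Conversely, a nonzero continuous function which can be approximated in this way for every $\delta$ is admissible.
\end{thm}

\begin{proof}
By Proposition \ref{propprofile}, $F$ is approximated as a profile by a sum $\sum_{j=1}^J\Phi_{\theta_j}$, where $(v_j,\theta_j)$ are real planar pairs. After a scaling, each pair has period $2\pi$. Apply Proposition \ref{propmeasure} to each of them, with $B^2=2cJ\log\lambda$, and let $\rho$ be the average of the $J$ measures. As $\lambda\to\infty$,
\[ F_\rho=\frac1{2J\log\lambda}\sum_j\Phi_{v_j}^\lambda+c\sum_j\Phi_{\theta_j}^\lambda\to c\sum_j\Phi_{\theta_j}. \]
If the first approximation is close and $\lambda$ is large, we can choose $c$ near one so that $\int F_\rho=\int F$.

We obtain a sequence of measures whose profiles converge to $F$ locally uniformly and have the same integral as $F$. Since these profiles and $F$ satisfy \eqref{admissible}, they also have the same integral against $1+\kappa^2$. The Scheff\'e lemma gives the convergence in $L^1((1+\kappa^2)\rd\kappa)$. The converse holds because \eqref{admissible} passes to the limit.
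\end{proof}

\section{The laws of the conventional theory}

In this section the viscosity $\nu>0$ is again arbitrary.

\subsection{Structure functions}

For a self-similar Vishik-Fursikov measure and a unit vector $n$, the longitudinal structure functions are
\[ S_m(r,t)=\EE\bigl[\bigl((u(x+rn,t)-u(x,t))\cdot n\bigr)^m\bigr],\qquad m=2,3. \]
They do not depend on $x$ or $n$. We use two classical identities for homogeneous isotropic ensembles, whose derivations are justified here by \eqref{bounds}; see \cite{kh}, \cite[\S34]{ll} and \cite{moninyaglom}. The first one is kinematic:
\begin{equation}\label{S2}
 S_2(r,t)=4\int_0^\infty g(kr)E(k,t)\rd k,\qquad g(s)=\frac13-\frac{\sin s-s\cos s}{s^3}.
\end{equation}
The second one is the von K\'arm\'an-Howarth equation in integrated form:
\begin{equation}\label{KH}
 S_3(r,t)=-\frac45\epsilon r+6\nu\,\partial_rS_2(r,t)-\frac3{r^4}\int_0^rs^4\partial_tS_2(s,t)\rd s.
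\end{equation}
Note that $|g(s)|+|sg'(s)|\leq C\min\{s^2,1\}$, and that $S_2\to\frac43e$ as $r\to\infty$. We define the \emph{correlation length} $L_c(t)$ as the least $r$ with $S_2(r,t)=\frac23e(t)$. This is the distance at which the longitudinal correlation falls to one half. Recall that $L=e^{3/2}/\epsilon$ and $\eta=(\nu^3/\epsilon)^{1/4}$.

\subsection{Existence of solutions obeying Kolmogorov's laws}

\begin{thm}\label{thmK41}
Let $C_K>0$ and $C_2=4C_K\int_0^\infty s^{-5/3}g(s)\rd s$. There is a constant $C$, depending only on $C_K$, with the following property. For all $\nu>0$, $\gamma\geq C$ and $0<\delta<1$, there is a self-similar Vishik-Fursikov measure with Reynolds number $\gamma$, so that $L/\eta=\gamma^{3/4}$, which satisfies the following at every time $t>0$.
\begin{enumerate}
\item[(i)] The dissipation law: $C^{-1}e^{3/2}/L_c\leq\epsilon\leq Ce^{3/2}/L_c$.
\item[(ii)] The five-thirds law: for $C/L\leq k\leq1/(C\eta)$,
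\[ \left|\frac{E(k,t)}{C_K\epsilon^{2/3}k^{-5/3}}-1\right|\leq\delta. \]
\item[(iii)] The two-thirds law: for $\eta\leq r\leq L$,
\[ \left|\frac{S_2(r,t)}{(\epsilon r)^{2/3}}-C_2\right|\leq C\Bigl(\frac\eta r\Bigr)^{2/3}+C\Bigl(\frac rL\Bigr)^{4/3}. \]
\item[(iv)] The four-fifths law: for $\eta\leq r\leq L$,
\[ \left|\frac{S_3(r,t)}{\epsilon r}+\frac45\right|\leq C\Bigl(\frac\eta r\Bigr)^{4/3}+C\Bigl(\frac rL\Bigr)^{2/3}. \]
\end{enumerate}
\end{thm}

\begin{proof}
Let $e,\epsilon,L,\eta$ be the functions of time determined by $\gamma$ through \eqref{scales}. For $N\geq1$, set
\[ G_N(s)=\min\{s,\,s^{-5/3},\,N^{7/3}s^{-4}\},\qquad I_m=\int_0^\infty s^mG_N(s)\rd s. \]
Thus $G_N=s^{-5/3}$ on $[1,N]$. As $N\to\infty$, $I_0\to2$ and $N^{-4/3}I_2\to7/4$. For large $\gamma$ we can therefore choose $N$ with $\gamma=2C_K^3I_0^2I_2$. Define $k_0(t)$ by the relations
\[ k_0L=(C_KI_0)^{3/2},\qquad k_0\eta=(2C_KI_2)^{-3/4}, \]
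which are equivalent because $L/\eta=\gamma^{3/4}$. Then $k_0L$ and $Nk_0\eta$ are bounded above and below in terms of $C_K$. The function
\[ E^*(k,t)=C_K\epsilon^{2/3}k_0^{-5/3}G_N(k/k_0) \]
satisfies $\int E^*\rd k=e$ and $2\nu\int k^2E^*\rd k=\epsilon$. It is of the form \eqref{profile}, with an admissible profile of integral $\gamma$. By Theorem \ref{thmselfsimilar}, there is a self-similar Vishik-Fursikov measure with Reynolds number $\gamma$ such that
\begin{equation}\label{close}
 |E-E^*|\leq\delta E^*\ \text{ on }[k_0,Nk_0],\qquad\int_0^\infty|E-E^*|\rd k\leq\gamma^{-1/2}e=(\epsilon\eta)^{2/3}.
\end{equation}
By self-similarity these inequalities hold at all times. This proves (ii).

We have $0\leq E^*\leq C_K\epsilon^{2/3}k^{-5/3}$, with equality on the right on $[k_0,Nk_0]$. So \eqref{S2} and \eqref{close} give
\[ |S_2-C_2(\epsilon r)^{2/3}|\leq C\epsilon^{2/3}\bigl(r^2k_0^{4/3}+(Nk_0)^{-2/3}+\eta^{2/3}\bigr), \]
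which is (iii). In the same way, for $r\geq\eta$,
\begin{equation}\label{S2upper}
 S_2+r|\partial_rS_2|\leq C(\epsilon r)^{2/3}=Ce\,(r/L)^{2/3}.
\end{equation}
This also holds for $r\leq\eta$, where the left hand side is at most $Cr^2\epsilon/\nu$.

By self-similarity, $S_2(r,t)=t^{-1}S_2(r/\sqrt t,1)$. Since $1/t=\epsilon/e$,
\[ |\partial_tS_2|=\frac\epsilon e\Bigl|S_2+\frac r2\partial_rS_2\Bigr|\leq C\epsilon\,(r/L)^{2/3}. \]
Also, $\nu|\partial_rS_2|\leq C\epsilon r(\eta/r)^{4/3}$, by \eqref{S2upper}. Inserting these bounds in \eqref{KH} gives (iv).

Finally, \eqref{S2upper} shows that $L_c\geq L/C$. For $r=A/k_0$, \eqref{S2} and \eqref{close} give
\[ \Bigl|\frac{S_2}e-\frac43\Bigr|\leq\frac4{I_0}\int_0^\infty\Bigl|g(As)-\frac13\Bigr|\min\{s,s^{-5/3}\}\rd s+C\gamma^{-1/2}. \]
This is less than $2/3$ when $A$ is a large absolute constant and $\gamma$ is large. Hence $L_c\leq CL$, and (i) follows.
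\end{proof}

\begin{rmk}
The constant $C_K$ is arbitrary, and so is the exponent. For $1<\beta<3$ and $N\geq1$, the function $\min\{s,s^{-\beta},N^{4-\beta}s^{-4}\}$ becomes admissible after a dilation, and it can then be multiplied by any positive constant. As above, the constant can be chosen so that the dissipation law holds uniformly in $N$. Theorem \ref{thmselfsimilar} then gives self-similar statistical solutions with an arbitrarily long range on which $E$ is as close as we wish to a multiple of $k^{-\beta}$. Any derivation of the exponent $5/3$ must therefore use a further property of the ensemble.
\end{rmk}

\begin{rmk}\label{rmklimits}
Each flow in our ensembles is invariant along one direction, and isotropy comes from the distribution of that direction. At a given time, most of the energy is carried by a small fraction of the ensemble, of order $1/\log\lambda$. The constants in \eqref{bounds} depend on $\gamma$ and $\delta$, and we obtain no uniform bound on $\EE|u|^m/e^{m/2}$ for any $m>2$. In particular, Theorem \ref{thmK41} does not produce a dissipative solution of the Euler equations in the limit $\gamma\to\infty$. It remains open whether the same laws can hold for self-similar statistical solutions which are ergodic under translations, or which have uniformly bounded flatness.
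\end{rmk}

\end{document}
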